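# A short proof of the Hölder Schoenflies theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hencl and Koski proved that every $\alpha$-Hölder embedding of the unit circle in the plane extends to an $\alpha$-Hölder embedding of the closed disc. We give a short proof. The inverse of the extension is defined by a single Fourier coefficient, and one inequality yields both injectivity and the Hölder estimate. The Hölder constant grows by a factor of at most $2^\alpha$. The same extension preserves every concave modulus of continuity up to a factor of $4$.

## 1. Introduction

Let $\mathbb D\subset\mathbb C$ be the open unit disc and $\mathbb T=\partial\mathbb D$. An *embedding* of $\mathbb T$ or $\overline{\mathbb D}$ is a continuous injective map into $\mathbb C$. By compactness it is a homeomorphism onto its image.

**Theorem 1.** *Let $0<\alpha\le 1$, and let $\varphi:\mathbb T\to\mathbb C$ be an embedding such that*
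$$|\varphi(x)-\varphi(y)|\le L|x-y|^\alpha\qquad(x,y\in\mathbb T).$$
*Then $\varphi$ extends to an embedding $H:\overline{\mathbb D}\to\mathbb C$ such that*
$$|H(x)-H(y)|\le 2^\alpha L\,|x-y|^\alpha\qquad(x,y\in\overline{\mathbb D}).$$

### Previous results

For $0<\alpha<1$, the existence of an $\alpha$-Hölder homeomorphic extension is the main theorem of Hencl and Koski [6]. They give no explicit constant. Their proof cuts the disc into dyadic pieces and cuts the target along shortest curves. It then builds a non-injective Hölder map piece by piece, sums the local estimates, and perturbs the result to make it injective. I know of no other proof of their theorem.

For $\alpha=1$, Kovalev [7, Theorem 1.1] obtained an extension to the disc with Lipschitz constant at most $2\cdot10^{14}L$. This followed work on bi-Lipschitz maps by Tukia [10, 11] and by Daneri and Pratelli [2]. Kovalev also treats lower Lipschitz bounds and extension to the whole plane, which we do not consider.

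### What is new

The main contribution is the proof in Section 2. It compares two arbitrary points of the disc directly. It needs no decomposition, no passage from local to global estimates, and no perturbation.

The proof also gives two stronger conclusions.

* **The factor $2^\alpha$.** Kovalev [7, Section 5] asked whether the upper and lower Lipschitz bounds on the disc can be preserved up to single-digit factors, for example $2$. The case $\alpha=1$ gives the factor $2$ for the upper bound.
* **General moduli of continuity.** The map $H$ does not depend on $\alpha$ or $L$, and it works for every concave modulus of continuity (Theorem 2).

### Tools and credit

We use three textbook facts.

**(A) The Jordan, Riemann and Carathéodory theorems** [8, Chapters 1–2]. A Jordan curve in $\mathbb C$ bounds a bounded domain $\Omega$, and there is a homeomorphism $F:\overline{\mathbb D}\to\overline\Omega$ that maps $\mathbb D$ conformally onto $\Omega$. We use no quantitative information about $F$.

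**(B) The sub-mean-value inequality** [9, Chapter 2]. Let $p,q$ be continuous on $\overline{\mathbb D}$ and holomorphic in $\mathbb D$, and let $r>0$. Then $|q|^r|p|=\exp(r\log|q|+\log|p|)$ is subharmonic. Its value at $0$ is therefore at most its mean over $\mathbb T$.

**(C) Winding numbers.** A continuous map $\overline{\mathbb D}\to\mathbb C$ takes every value about which its restriction to $\mathbb T$ has nonzero winding number.

As in Kovalev [7], we look for $H$ in the form $F\circ G^{-1}$, where $G$ extends the circle homeomorphism $\varphi^{-1}\circ F$. He uses a variant of the Beurling–Ahlfors extension [1], and we use a different $G$. Defining an extension by averaging after a Möbius change of variable is in the spirit of Douady and Earle [3]. Testing a function against a trigonometric polynomial with the same sign changes is the classical argument for the Sturm–Hurwitz theorem [5]. A similar argument occurs in Choquet's proof of the Radó–Kneser–Choquet theorem [4, Chapter 3].

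### The idea

Each point of $\Omega$ equals $f(0)$ for some conformal map $f:\mathbb D\to\Omega$. The boundary values of $f$ reparametrize the given curve: $f(e^{it})=\varphi(e^{i\theta(t)})$. By (B), two points are close if their functions $\theta$ are close on average.

Rotate the disc so that $\theta(t)-t$ has mean zero. Then the difference of two such functions changes sign exactly twice, so its first Fourier coefficient controls a weighted average of its absolute value. We therefore use the first Fourier coefficient of $\theta(t)-t$ as a coordinate on $\Omega$.

## 2. Proof of Theorem 1

For a $2\pi$-periodic function $h$ of the variable $t$, write $\langle h\rangle=\frac1{2\pi}\int_0^{2\pi}h(t)\,dt$.

Let $F$ be given by (A) for the curve $\varphi(\mathbb T)$. Replacing $\varphi(x)$ by $\varphi(\bar x)$ if necessary, we may assume that the circle homeomorphism $\varphi^{-1}\circ F$ preserves orientation. It then lifts to an increasing homeomorphism $g:\mathbb R\to\mathbb R$ with
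$$F(e^{it})=\varphi(e^{ig(t)}),\qquad g(t+2\pi)=g(t)+2\pi. \tag{1}$$

### Step 1. The map $G$

For $z\in\overline{\mathbb D}$ and $t\in\mathbb R$ with $z\ne-e^{it}$, the number $1+ze^{-it}$ has positive real part. Taking its argument in $(-\pi/2,\pi/2)$, put
$$m_z(t)=t+2\arg(1+ze^{-it}),\qquad u_z(t)=g(m_z(t))-t.$$
The function $u_z(t)$ is $2\pi$-periodic in $t$, uniformly bounded, and continuous in $(z,t)$ wherever it is defined. For each $z$, at most one $t$ per period is excluded. By dominated convergence, the functions
$$a(z)=\langle u_z\rangle,\qquad G(z)=i\,e^{ia(z)}\,\big\langle u_z(t)\,e^{it}\big\rangle \tag{2}$$
are continuous on $\overline{\mathbb D}$.

If $z=e^{is}$ and $|t-s|<\pi$, then $\arg(1+e^{i(s-t)})=(s-t)/2$. Hence $m_z(t)=s$ and $u_z(t)=g(s)-t$. Integrating over $(s-\pi,s+\pi)$ gives $a(z)=g(s)-s$ and
$$\big\langle u_z(t)e^{it}\big\rangle=-\frac{e^{is}}{2\pi}\int_{-\pi}^{\pi}xe^{ix}\,dx=-ie^{is}.$$
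Therefore
$$G(e^{is})=e^{ig(s)}. \tag{3}$$

### Step 2. A conformal map for each point

Let $z\in\mathbb D$. The function $m_z$ is a lift of the disc automorphism $M_z(\zeta)=(\zeta+z)/(1+\bar z\zeta)$, because
$$e^{im_z(t)}=e^{it}\,\frac{1+ze^{-it}}{1+\bar ze^{it}}=M_z(e^{it}).$$
Define
$$f_z(\zeta)=F\big(M_z(e^{-ia(z)}\zeta)\big),\qquad \theta_z(t)=g\big(m_z(t-a(z))\big).$$
Then $f_z$ is continuous on $\overline{\mathbb D}$ and holomorphic in $\mathbb D$. By (1),
$$f_z(0)=F(z),\qquad f_z(e^{it})=\varphi(e^{i\theta_z(t)}). \tag{4}$$
Since $\theta_z(t)-t=u_z(t-a(z))-a(z)$, the definitions (2) give
$$\langle\theta_z(t)-t\rangle=0,\qquad \big\langle(\theta_z(t)-t)\,e^{it}\big\rangle=-i\,G(z). \tag{5}$$

### Step 3. The key inequality

We claim that
$$|F(z)-F(w)|\le 2^\alpha L\,|G(z)-G(w)|^\alpha\qquad(z,w\in\overline{\mathbb D}). \tag{6}$$
By continuity we may assume that $z$ and $w$ are distinct points of $\mathbb D$. The function $\delta=\theta_z-\theta_w$ is real, continuous and $2\pi$-periodic. By (5),
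$$\langle\delta\rangle=0,\qquad \big|\langle\delta(t)e^{it}\rangle\big|=|G(z)-G(w)|.$$

If $\delta(t)=0$, then by (4) the Möbius maps $F^{-1}\circ f_z$ and $F^{-1}\circ f_w$ agree at $e^{it}$. These maps differ at $0$, so they agree at no more than two points. Thus $\delta$ has at most two zeros per period. It also takes both signs, since its mean is zero. Hence it has exactly two zeros modulo $2\pi$, say $\tau\pm\beta$ with $0<\beta<\pi$, and it changes sign at each.

The function
$$T(t)=\cos(t-\tau)-\cos\beta$$
has the same zeros and also changes sign at each. So $\delta T$ does not change sign. Using $\langle\delta\rangle=0$, we obtain
$$\langle|\delta T|\rangle=|\langle\delta T\rangle|=\big|\operatorname{Re}\big(e^{-i\tau}\langle\delta(t)e^{it}\rangle\big)\big|\le|G(z)-G(w)|. \tag{7}$$

Now put
$$p(\zeta)=\zeta^2-2\zeta e^{i\tau}\cos\beta+e^{2i\tau},\qquad q=f_z-f_w.$$
Since $p(e^{it})=2e^{i(t+\tau)}T(t)$, we have
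$$|p(0)|=1,\qquad |p(e^{it})|=2|T(t)|. \tag{8}$$
By (4) and the hypothesis on $\varphi$, we have $q(0)=F(z)-F(w)$ and
$$|q(e^{it})|\le L\,|e^{i\theta_z(t)}-e^{i\theta_w(t)}|^\alpha\le L\,|\delta(t)|^\alpha. \tag{9}$$
Apply (B) with $r=1/\alpha$, and then use (8), (9) and (7):
$$
\begin{aligned}
|F(z)-F(w)|^{1/\alpha}=|q(0)|^{1/\alpha}|p(0)|
&\le\big\langle|q(e^{it})|^{1/\alpha}\,|p(e^{it})|\big\rangle\\
&\le 2L^{1/\alpha}\langle|\delta T|\rangle
\le 2L^{1/\alpha}\,|G(z)-G(w)|.
\end{aligned}
$$
This proves (6).

### Step 4. Conclusion

Since $F$ is injective, (6) shows that $G$ is injective. By (3), $G$ maps $\mathbb T$ onto itself with degree one, so $G(\overline{\mathbb D})\supset\overline{\mathbb D}$ by (C). The connected set $G(\mathbb D)$ contains $0$, and by injectivity it misses $\mathbb T=G(\mathbb T)$. It therefore lies in $\mathbb D$. Thus $G$ is a continuous bijection of the compact set $\overline{\mathbb D}$ onto itself, and hence a homeomorphism.

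The map $H=F\circ G^{-1}$ is an embedding of $\overline{\mathbb D}$. It equals $\varphi$ on $\mathbb T$ by (1) and (3). Taking $z=G^{-1}(x)$ and $w=G^{-1}(y)$ in (6) gives
$$|H(x)-H(y)|\le2^\alpha L\,|x-y|^\alpha.\qquad\blacksquare$$

## 3. Complements

The Hölder hypothesis was used only in (9). Changing that line gives a result for general moduli of continuity.

**Theorem 2.** *Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave, with $\omega(0)=0$. Let $\varphi:\mathbb T\to\mathbb C$ be an embedding with $|\varphi(x)-\varphi(y)|\le\omega(|x-y|)$ for all $x,y\in\mathbb T$. Then the construction of Section 2 gives an embedding $H:\overline{\mathbb D}\to\mathbb C$ that extends $\varphi$ and satisfies*
$$|H(x)-H(y)|\le4\,\omega\big(\tfrac12|x-y|\big)\qquad(x,y\in\overline{\mathbb D}).$$

*Proof.* Keep the notation of Step 3. In place of (9) we have $|q(e^{it})|\le\omega(|\delta(t)|)$. Concavity gives $\lambda\omega(s)\le\omega(\lambda s)$ for $0\le\lambda\le1$, and we apply this with $\lambda=|T(t)|/2$. Using (B) with $r=1$, then (8), Jensen's inequality and (7), we get
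$$
\begin{aligned}
\tfrac14|F(z)-F(w)|
&\le\big\langle\tfrac12|T|\,\omega(|\delta|)\big\rangle
\le\big\langle\omega\big(\tfrac12|\delta T|\big)\big\rangle\\
&\le\omega\big(\tfrac12\langle|\delta T|\rangle\big)
\le\omega\big(\tfrac12|G(z)-G(w)|\big).
\end{aligned}
$$
By continuity, the inequality between the first and last expressions holds for all $z,w\in\overline{\mathbb D}$. Step 4 now applies with this inequality in place of (6). $\blacksquare$

**Remark (the size of the constant).** For $\alpha=1$, the factor $2$ in Theorem 1 cannot be replaced by any number less than $\pi/2$. This follows from the crescent example of Kovalev [7, Section 5], who used it to obtain the lower bound $\sqrt2$.

For $0<c<1/2$, let $\varphi(\xi+i\eta)=\min(\xi,2c-\xi)+i\eta$. This is a $1$-Lipschitz embedding of $\mathbb T$ that fixes $\pm i$. Its image bounds the crescent $\{|z|<1,\ |z-2c|>1\}$, whose closure lies in $\{|z|\ge1-2c\}$. Any homeomorphic extension maps the diameter $[-i,i]$ to a path from $-i$ to $i$ in that closure. Such a path has length at least $\pi(1-2c)$, so the extension has Lipschitz constant at least $\pi(1-2c)/2$. Letting $c\to0$ shows that the best universal factor in the Lipschitz case lies between $\pi/2$ and $2$.
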